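\documentclass[twocolumn,preprintnumbers]{revtex4}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Lower bounds for the population of $\mu=0$ atoms in the exact ground
state of spin-1 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{03.75.Mn, 03.75.Hh}

\begin{abstract}
Lower bounds are proved for the fraction $\overline{\rho_0}$ of atoms with
hyperfine component $\mu=0$ in the exact many-body ground state of a spin-1
condensate. The particle number $N$, the magnetization $M$ and the trap are
arbitrary, and neither the single-mode nor the Thomas-Fermi approximation is
used. The distance of $\overline{\rho_0}$ from its largest possible value is
at most of second order in $c/q$, where $c$ is the spin-exchange energy and
$q$ is the quadratic Zeeman energy, for $q$ up to the scale of the chemical
potential. For weak potentials and $M=0$, the bounds establish polar order at
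every fixed $q/c>0$ for antiferromagnetic coupling, and at $q/c>2$ for
ferromagnetic coupling. The latter threshold is optimal. For a potential of
any strength at low density $n$, and $q$ above a multiple of $c$,
$1-\overline{\rho_0}$ is at most of order $\sqrt{na^3}$ at $M=0$, uniformly
in $N$.
\end{abstract}

\maketitle

A spin-1 condensate distributes its atoms over the components $\mu=0,\pm1$,
and the three populations are among the most direct signatures of its
magnetic phase \cite{ste,ku}. Little is known about them rigorously. For
$M=0$, Tasaki proved a lower bound for $\overline{\rho_0}$ in the exact ground
state (g.s.) \cite{tasa}. It is informative only when $q$ exceeds the energy
of the spin-independent force, whose strength $c_0$ is much larger than the
strength $|c_2|$ of the spin-dependent force. He noted that the bound does not
distinguish the two signs of $c_2$, and posed this as a challenge. Bao
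\cite{bao} obtained, for any $M\ge0$,
\begin{equation}
\overline{\rho_0}\ge\frac{N-M}{N}\Big[1-\frac{|c_2|}{q}K_MX\Big].
\label{bao}
\end{equation}
Here $X$ is the average of the two-body contact function, and $K_M=M+1$ for
$c_2>0$ and $(N-M-1)/2$ for $c_2<0$. His derivation assumes that the g.s.\ is
a spatial function times a spin state. Within the single-mode approximation
(SMA), Liu, He and Bao later found the expansions of $\overline{\rho_0}$ at
weak and strong fields \cite{lhb}.

In this paper the product form is not assumed. This matters, because for
$c_2>0$ eq.(\ref{bao}) can fail for the exact g.s.\ (see below). Two kinds of
bounds are derived. The first, eqs.(\ref{af1}), (\ref{af2}) and (\ref{fm}), has
explicit constants, improves the order $1/q$ to $1/q^2$, and separates the two
signs of $c_2$. The second, eq.(\ref{dil}), is for dilute gases with
arbitrarily strong repulsion.

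With $\hbar^2/2m=1$, the Hamiltonian at fixed $M\ge0$ is
\begin{equation}
H=\sum_ih_i+\sum_{i<j}v_{ij}[c_0+c_2(1-T_{ij})]+q(N-N_0).
\label{H}
\end{equation}
Here $h=-\Delta+U$, the trap $U\ge0$ is confining (hard walls are allowed),
$q>0$, and $N_\mu$ is the number operator of component $\mu$. As in
\cite{tasa}, the $\delta$-function is replaced by an ordinary function,
$v_{ij}=v(\mathbf r_i-\mathbf r_j)$. We take $v\ge0$ bounded and radial, with
finite range $r_0$ and $\int v=1$. The spin operator is
\begin{gather*}
T=|w\rangle\langle w|+\gamma|w'\rangle\langle w'|,\\
w=|00\rangle-|{+-}\rangle-|{-+}\rangle,\qquad w'=|{+-}\rangle-|{-+}\rangle .
\end{gather*}
A contact force acts only on symmetric spin states, and on these
$1-T_{ij}=\mathbf f_i\cdot\mathbf f_j$ whatever $\gamma$ is. We take
$\gamma=0$ for $c_2>0$ and $\gamma=1$ for $c_2<0$. The latter choice is needed
only for eq.(\ref{dil}). The other results hold also for the rotationally
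invariant choice $\gamma=0$.

Let $\Psi$ be any g.s.\ with magnetization $M$, and let $E$ be its energy.
Since $N_+=M+N_-$,
\begin{equation}
\overline{\rho_0}=\frac{N-M}{N}-\frac{2\overline{N_-}}{N},
\label{rho}
\end{equation}
so our task is to bound $\overline{N_-}=\langle\Psi,N_-\Psi\rangle$ from above.
Put
\[
g=\min(c_0,c_0+c_2)=8\pi a>0,\quad \kappa=|c_2|/g,\quad W=gv .
\]
We assume $0<\kappa\le1/16$, which covers Na ($\kappa=0.031$) and Rb
($\kappa=0.0047$). Define
\begin{equation}
\epsilon=\inf_{\|\phi\|=1}\big[\langle\phi,h\phi\rangle
+(1+\kappa)(N-1)\sup W*|\phi|^2\big]
\label{eps}
\end{equation}
and $c=\kappa\epsilon$. Any larger number may be used for $\epsilon$, so a
trial orbital $\phi$ is sufficient. In a large box of density $n$,
$\epsilon\simeq c_0n$ is the chemical potential and $c\simeq|c_2|n$.

One more parameter measures the quantum fluctuations. Choose
$\delta,\lambda\ge0$ such that
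\begin{equation}
W\le\lambda-\delta^2\Delta u\quad\text{for some continuous }0\le u\le1,
\label{adm}
\end{equation}
and put
\begin{equation}
\eta=2\delta+(1+2\delta)\lambda/\epsilon .
\label{eta}
\end{equation}
If this exceeds 2, we discard (\ref{adm}) and set $\delta=1$, $\lambda=0$.
Thus always $\delta\le1$ and $\eta\le2$. Two simple choices are $\delta=0$,
$\lambda=\sup W$, and $\lambda=0$, $\delta^2=\sup(-\Delta)^{-1}W$. When $v$ is
uniform on a ball they allow
\begin{equation}
\eta=\min\big\{2,\ 6a/(\epsilon r_0^3),\ 2\sqrt{3a/r_0}\big\}.
\label{eta2}
\end{equation}
So $\eta$ is small when $a\ll r_0$, which is the condition for the Born
approximation implicit in the use of $c_0$ and $c_2$.

The derivation rests on two inequalities. The first one limits the number of
partners with which a moving atom can form a singlet. Fix points
$\mathbf y_j$, and let $W_j=W(\mathbf r-\mathbf y_j)$. Let the moving atom
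carry a label $\alpha\in\{1,\dots,d\}$, $d\ge2$, and let the points carry
labels $\sigma=(\sigma_j)$ from the same set. Write $\sigma^{j\alpha}$ for
$\sigma$ with $\sigma_j$ set to $\alpha$. Then, for any functions
$\psi_{\alpha,\sigma}(\mathbf r)$,
\begin{multline}
\sum_j\sum_{\sigma\setminus\sigma_j}\int W_j
\Big|\sum_\alpha\psi_{\alpha,\sigma^{j\alpha}}\Big|^2\\
\le[1+(d-1)\delta]\sum_{\alpha,\sigma}
\langle\psi_{\alpha,\sigma},G^{-1}\psi_{\alpha,\sigma}\rangle,
\label{star}
\end{multline}
where $G^{-1}=-\delta\Delta+\sum_jW_j+(d-1)\lambda$. For spins at rest, such
inequalities are known as singlet monogamy \cite{kay} and as the star bound
\cite{agm}. The new element here is the kinetic energy, which keeps the atom
from staying next to one partner.

For $\delta=1$, eq.(\ref{star}) is just the Schwarz inequality. Otherwise we
may assume (\ref{adm}) with $\delta,\lambda>0$, the remaining cases being
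limits. The kernel of $G$ is positive. Put $\theta_j=GW_j>0$, so that
$\sum_k\theta_k=1-(d-1)\lambda G1$. By (\ref{adm}),
$G^{-1}[\delta u(\cdot-\mathbf y_j)]\ge W_j-\lambda$, and therefore
$\theta_j\le\delta+\lambda G1$. With
$\Theta_{\alpha,\sigma}=\sum_{k:\sigma_k=\alpha}\theta_k$ we obtain
\[
\sum_\alpha\Theta_{\alpha,\sigma^{j\alpha}}
=\sum_k\theta_k+(d-1)\theta_j\le1+(d-1)\delta .
\]
Apply the Schwarz inequality to the sum over $\alpha$, with the weights
$\Theta_{\alpha,\sigma^{j\alpha}}$. The left side of (\ref{star}) is then at
most $1+(d-1)\delta$ times
\[
\sum_{\alpha,\sigma}\int
\frac{\sum_{j:\sigma_j=\alpha}W_j}{\Theta_{\alpha,\sigma}}
|\psi_{\alpha,\sigma}|^2
=\sum_{\alpha,\sigma}\int
\frac{G^{-1}\Theta_{\alpha,\sigma}}{\Theta_{\alpha,\sigma}}
|\psi_{\alpha,\sigma}|^2 ,
\]
where terms with no $\sigma_j=\alpha$ are omitted. Expanding
$\int|\nabla\psi-\psi\nabla\Theta/\Theta|^2\ge0$ shows that each term is at
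most $\langle\psi,G^{-1}\psi\rangle$. This proves (\ref{star}).

The second inequality bounds the energy carried by a group of atoms. For a set
$\mathcal S$ of atoms, let $W^{\mathcal S}$ be the sum of $W_{ij}$ over the
pairs with at least one member in $\mathcal S$, and let
$D(\mathcal S)=-\sum_{i\in\mathcal S}\Delta_i+W^{\mathcal S}$. Let $s$ be the
sign of $c_2$. For a set $\mathcal B$ of $M$ atoms, define the spinless
Hamiltonian
\[
H_{\mathcal B}=\sum_ih_i+c_0\sum_{i<j}v_{ij}+s\kappa W^{\mathcal B}.
\]
Let $E_*$ be its lowest energy with no symmetry imposed. Its g.s.\ can be taken
symmetric within $\mathcal B$ and within the complement. Give $\mu=+1$ to the
atoms of $\mathcal B$ and $\mu=0$ to the others, and symmetrize. Since $H$ does
not connect different choices of $\mathcal B$, this trial state gives
\begin{equation}
E\le E_*+qM .
\label{trial}
\end{equation}
Now let $E'$ be the lowest energy after the atoms of $\mathcal S$ have been
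removed from $H_{\mathcal B}$. All pair potentials in $H_{\mathcal B}$ lie
between $W$ and $(1+\kappa)W$. Hence $H_{\mathcal B}\ge E'+D(\mathcal S)$.
Putting the removed atoms back in the orbital $\phi$ gives
$E_*\le E'+\epsilon|\mathcal S|$. Thus, as operators,
\begin{equation}
D(\mathcal S)\le H_{\mathcal B}-E_*+\epsilon|\mathcal S| .
\label{rem}
\end{equation}

Let $c_2>0$ first. Apply (\ref{star}) with $d=3$, with atom $i$ moving and the
others fixed. The labels are $\mu_i$ and $-\mu_j$, and the signs in $w$ are
absorbed in $\psi$. Summing over $i$ and dividing by two, we get
\[
\sum_{i<j}W_{ij}T_{ij}\le W^{\rm all}+2\delta D({\rm all})
+(1+2\delta)N\lambda ,
\]
where ``all'' is the set of all atoms. Consequently
\begin{align*}
H-q(M+2N_-)\ge{}&H_{\mathcal B}-\kappa D(\mathcal B)
-2\kappa\delta D({\rm all})\\
&-\kappa(1+2\delta)N\lambda .
\end{align*}
By (\ref{rem}) and $\kappa(1+2\delta)\le1$, the right side is at least
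$E_*-c(M+N\eta)$. Together with (\ref{trial}) this gives, for every $q>0$,
\begin{equation}
\overline{N_-}\le\frac{c}{2q}(M+N\eta),\qquad(c_2>0).
\label{af1}
\end{equation}

To reach the second order, the spin-changing collisions must be treated
separately. Let $P_i^\mu$ project atom $i$ on the component $\mu$, and write
\[
T_{ij}=P_i^0P_j^0-J_{ij}-J_{ji}+R_{ij},\quad
J=|{-+}\rangle\langle00|+{\rm h.c.}
\]
The operator $R$ acts only on the states $|{+-}\rangle$ and $|{-+}\rangle$, and
$0\le R\le2$. Apply (\ref{star}) with $d=2$, taking as fixed points the atoms
$j\ne i$ with $\mu_j\ne-1$. Label 1 means $\mu=0$. Label 2 means $\mu=-1$ for
atom $i$ and $\mu=+1$ for the fixed atoms. Multiply the component $\mu_i=-1$ of
the wave function by $\pm t$, with $t>0$. After expanding the square and
dividing by $t$, we find
\begin{align*}
\pm\sum_jW_{ij}J_{ij}\le{}&\sum_jW_{ij}(t^{-1}P_i^0P_j^++tP_i^-P_j^0)\\
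&+(t^{-1}P_i^0+tP_i^-)\Big[\delta\sum_jW_{ij}(1-P_j^-)\\
&\qquad+(1+\delta)(\lambda-\delta\Delta_i)\Big].
\end{align*}
Let $\mathcal S_\mu$ be the set of atoms in the component $\mu$, and let
$W_{\mu\mu'}$ be the sum of $W_{ij}$ over the pairs with components $\mu$ and
$\mu'$. Summing over $i$, with $\mathcal J=\sum_{i\ne j}W_{ij}J_{ij}$, yields
\begin{align}
\pm\mathcal J\le{}&t^{-1}\big[W_{0+}+2\delta D(\mathcal S_0)
+(1+\delta)\lambda N_0\big]\nonumber\\
&+t\big[(1+\delta)(D(\mathcal S_-)+\lambda N_-)-W_{+-}\big].
\label{pair}
\end{align}
We insert this in
\begin{align*}
H-q(M+2N_-)={}&\sum_ih_i+c_0\sum_{i<j}v_{ij}
+s\kappa W^{\mathcal S_+\cup\mathcal S_-}\\
&+s\kappa\Big(\mathcal J-\sum_{i<j}W_{ij}R_{ij}\Big).
\end{align*}
The last sum lies between $0$ and $2W_{+-}$. The resulting lower bound is
diagonal in the spins, so each spin configuration can be treated separately.
Choose $\mathcal B\subset\mathcal S_+$ and put
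$\mathcal S'=\mathcal S_+\setminus\mathcal B$, a set of $N_-$ atoms.

For $c_2>0$ take $t\ge2$. Then the term $-tW_{+-}$ in (\ref{pair}) compensates
$R$. The pairs between $\mathcal S_0$ and $\mathcal S'$ in $t^{-1}W_{0+}$ are
compensated by $W^{\mathcal S_+\cup\mathcal S_-}-W^{\mathcal B}\ge0$. The rest
of $W_{0+}$ is at most $D(\mathcal C)$, where $\mathcal C$ is the smaller of
the sets $\mathcal B$ and $\mathcal S_0$.

For $c_2<0$ we drop $R$ and use
$W^{\mathcal S_+\cup\mathcal S_-}\le W^{\mathcal B}
+D(\mathcal S'\cup\mathcal S_-)$. Also $W_{0+}\le D(\mathcal C)$, where
$\mathcal C$ is now the smaller of $\mathcal S_+$ and $\mathcal S_0$, so that
$|\mathcal C|\le\min(M,N-M)+N_-$.

In both cases we are left with $H_{\mathcal B}$ minus a constant and a
combination of operators $D$. The coefficients of the $D$'s add up to at most
one if
\begin{equation}
\kappa\big[1+(1+2\delta)/t+(1+\delta)t\big]\le1 .
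\label{wt}
\end{equation}
Then (\ref{rem}) applies. Note that $N_0\le N-M$ and
$(1+\delta)(1+\lambda/\epsilon)\le1+\eta$. With
\begin{equation}
L=\min(M,N-M)+(N-M)\eta
\label{L}
\end{equation}
we obtain $H-q(M+2N_-)\ge E_*-cL/t-b_tN_-$, where
\[
b_t=\begin{cases}(1+\eta)ct,&c_2>0,\\
[2+1/t+(1+\eta)t]c,&c_2<0.\end{cases}
\]
By (\ref{trial}),
\begin{equation}
(2q-b_t)\overline{N_-}\le cL/t .
\label{tfam}
\end{equation}

Let $q\le\epsilon/2$. For $c_2>0$ and $q\ge2(1+\eta)c$, the choice
$t=q/[(1+\eta)c]$ gives
\begin{equation}
\overline{N_-}\le\frac{(1+\eta)c^2}{q^2}\,L,\qquad(c_2>0).
\label{af2}
\end{equation}
For $c_2<0$ and $q>(1+\sqrt{1+\eta})c$, the choice $t=(q-c)/[(1+\eta)c]$ gives
\begin{equation}
\overline{N_-}\le\frac{(1+\eta)c^2}{(q-c)^2-(1+\eta)c^2}\,L,\qquad(c_2<0).
\label{fm}
\end{equation}
Both choices satisfy (\ref{wt}), because $t\ge1/\sqrt3$,
$\kappa(1+\delta)t\le q/\epsilon$, and $\kappa(1+3\sqrt3)<1/2$. For
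$q>\epsilon/2$ we keep in (\ref{tfam}) the $t$ belonging to $q=\epsilon/2$.
Then (\ref{af2}) and (\ref{fm}) hold with the right side evaluated at
$\epsilon/2$ and multiplied by $\epsilon/(2q)$. Through (\ref{rho}), these are
the lower bounds for $\overline{\rho_0}$.

They distinguish the two signs of $c_2$. Let $M=0$ and $\eta\to0$, with $N$
arbitrary. For $c_2>0$, $\overline{\rho_0}\to1$ at every fixed $q/c>0$. For
$c_2<0$, $\overline{\rho_0}\to1$ at every fixed $q/c>2$.

The bounds can be compared directly with (\ref{bao}) in the SMA. The proof is
unchanged when the positions are frozen, with $h=0$, $v=X$, $\delta=0$ and
$\lambda=gX$. There $c_0$ does not affect the state and can be sent to
infinity, so that $c=(N-1)|c_2|X$ and $\eta=1/(N-1)$. At $M=0$, eq.(\ref{af1})
then coincides with (\ref{bao}). For any $M$ we have
$L\le(N-M)(2M+1)/(N-1)$, so the bound (\ref{af2}) on $\overline{N_-}$ is at
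most $4Nc_2X/q$ times the one from (\ref{bao}). For $M\ll N$ and $q\gg c$,
eqs.(\ref{af2}) and (\ref{fm}) are about four times the exact asymptotic value
$(c_2X)^2(N-M)(N-M-1)(M+1)/(4q^2)$ of \cite{lhb}. The threshold in (\ref{fm})
tends to $2c$ as $N\to\infty$. It cannot be lowered, because for $q<2c$ the
ferromagnetic g.s.\ is in the broken-axisymmetry phase, where
$\overline{N_-}\propto N$ even at $M=0$ \cite{ku}.

Outside the SMA, the part of $L$ proportional to $N$ cannot be removed. Take
$c_2>0$, $M=0$, and $N/2$ identical hard-wall wells, farther apart than $r_0$.
Let $v$ have the constant value $v_0$ for two atoms in the same well. Let $e_k$
be the lowest energy of $k$ atoms in a well, without the zero-point energy.
Then $e_2<c_0v_0$ and $e_k\ge(c_0-2c_2)v_0k(k-1)/2$. Hence
$e_k>e_2+c_0v_0(k-2)$ for $k\ne2$, and the g.s.\ has two atoms in each well.
Their spin state is the lowest eigenvector of
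\[
\begin{pmatrix}c_0v_0&\sqrt2c_2v_0\\ \sqrt2c_2v_0&(c_0-c_2)v_0+2q\end{pmatrix}
\]
in the basis $|00\rangle$, $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$. So
$\overline{N_-}/N$ is positive and independent of $N$, and it is close to
$(c_2v_0/2q)^2$ for $q\gg c_2v_0$. On the other hand $X=v_0/(N-1)$, and
(\ref{bao}) would keep $\overline{N_-}$ bounded. Thus (\ref{bao}) is violated
for large $N$.

The factor $\eta$ is small only for a weak potential. We now derive a bound for
any fixed $W$, in which the small factor is the gas parameter. In this
derivation $C,C_1,\dots$ are constants that depend only on $W$. We assume that
$\epsilon$ is below such a constant, and in particular that
$\xi=\epsilon^{-1/2}\ge r_0$. We also assume $q\ge2c$, and $N-M\ge2$, since
otherwise $N_-=0$.

First we use positivity, as in \cite{el,kt}. For $c_2>0$, change the sign of
the basis vector $\mu=-1$. For both signs of $c_2$, the off-diagonal part of
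$H$ is then $-\kappa\sum_{i<j}W_{ij}Y_{ij}$. The matrix $Y$ has entries 0 or 1,
connects only the states $00$, ${+-}$ and ${-+}$, and always changes both
spins. The diagonal pair potentials lie between $W$ and $(1+2\kappa)W$, and are
at most $(1+\kappa)W$ if one atom has $\mu=0$. Each full pair interaction is at
least $W/2$. Replacing a wave function by the square root of its symmetrized
density does not raise the energy. Hence we may take $\Psi\ge0$, and $H\ge E$
holds on all wave functions of magnetization $M$, symmetric or not. Removing a
set $\mathcal S$ of atoms and putting them back in the orbital $\phi$ with the
same spins gives, as for (\ref{rem}),
\begin{equation}
H-E\ge-\sum_{i\in\mathcal S}\Delta_i
+\frac12\sum_{i<j\in\mathcal S}W_{ij}-2\epsilon|\mathcal S| .
\label{rem2}
\end{equation}

Next we bound the interaction energy in a small region. Divide space into
cubes $Q$ of side $\xi$. Let $Q'$ and $Q''$ be the concentric cubes of sides
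$3\xi$ and $5\xi$, and let
$\mathcal W_Q=\sum_{i\ne j}1_Q(\mathbf r_i)W_{ij}$. We claim that
\begin{equation}
\mathcal W_Q\le C\big(H-E+\sqrt\epsilon/a\big).
\label{loc}
\end{equation}
We use a theorem of Lieb and Yngvason \cite{ly}. Consider $k$ spinless atoms in
a Neumann cube of side $\ell$, with a nonnegative radial potential of finite
range and scattering length $a'$. Put $y=4\pi ka'^3/(3\ell^3)$. Their energy is
at least $4\pi a'k^2\ell^{-3}(1-Cy^{1/17})$, provided that $y$ is small enough
and $\ell/a'>Cy^{-6/17}$. Apply it to the potential $W/4$, with $\ell=5\xi$ and
$k_0=\lceil C_3\xi/a\rceil$ atoms. Then $y$ is of order $(a/\xi)^2$, and both
conditions hold for small $\epsilon$. For any given $C_2$, a suitable $C_3$
makes the energy at least $C_2\epsilon k_0$. The energy is superadditive in
$k$, so for every $k$ it is at least $C_2\epsilon(k-k_0)$.

Choose smooth functions with $\chi_Q^2+\tilde\chi_Q^2=1$, $\chi_Q=1$ on $Q'$,
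$\chi_Q=0$ outside $Q''$, and
$|\nabla\chi_Q|^2+|\nabla\tilde\chi_Q|^2\le C_1\epsilon$. Use the IMS
localization formula with the functions
$\prod_{i\in\mathcal S}\chi_Q(\mathbf r_i)
\prod_{i\notin\mathcal S}\tilde\chi_Q(\mathbf r_i)$, and apply (\ref{rem2}) to
each $\mathcal S$. The set $\mathcal S$ contains all atoms in $Q'$ and lies in
$Q''$. If $n_Q$ is the number of atoms in $Q$, we get in any normalized state
\begin{align*}
\langle H-E\rangle\ge{}&\tfrac18\langle\mathcal W_Q\rangle
+(C_2-2)\epsilon\langle n_Q\rangle\\
&-C_2\epsilon k_0-125C_1\epsilon\,n_{\max},
\end{align*}
where $n_{\max}=\max_Q\langle n_Q\rangle$. Take $C_2=125C_1+3$. The cube
attaining the maximum gives
$\epsilon n_{\max}\le\langle H-E\rangle+C_2\epsilon k_0$. Inserting this for
an arbitrary cube proves (\ref{loc}).

From here on the averages are taken in $\Psi$. Let $\Lambda=N_++1$ and
$N_\perp=N_++N_-$, and let $\nu_Q$ be the number of $\mu=\pm1$ atoms in $Q'$.
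We shall need
\begin{align}
\mathcal I&\equiv\sum_Q\langle\Lambda(\nu_Q+1)\mathcal W_Q\rangle\nonumber\\
&\le C\frac{\sqrt\epsilon}{a}
\big\langle\Lambda(N_\perp+Na\sqrt\epsilon)\big\rangle .
\label{I}
\end{align}
For a real function $f$ of the positions and of the spin configuration
$\sigma$, the equation $H\Psi=E\Psi$ implies
\begin{multline}
\langle f(H-E)f\rangle=\langle|\nabla f|^2\rangle
+\frac\kappa2\sum_{i<j}\sum_{\sigma,\sigma'}\int W_{ij}Y_{ij}(\sigma,\sigma')\\
\times[f(\sigma)-f(\sigma')]^2\Psi(\sigma)\Psi(\sigma').
\label{gs}
\end{multline}
Since $E\le qM+N\epsilon$, we have $W^{\rm all}\le2(H-E+N\epsilon)$. Thus
$\langle W^{\rm all}\rangle\le2N\epsilon$, and (\ref{gs}) with
$f=\sqrt\Lambda$ gives
$\langle\Lambda W^{\rm all}\rangle\le CN\epsilon\langle\Lambda\rangle$. As
$\sum_Q\mathcal W_Q=2W^{\rm all}$, this bounds the part of $\mathcal I$ without
$\nu_Q$.

For the other part, put $f_{kQ}=\sqrt\Lambda\,(1-P_k^0)\chi_Q(\mathbf r_k)$, so
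that $\Lambda\nu_Q\le\sum_kf_{kQ}^2$. Apply (\ref{loc}) to each $f_{kQ}\Psi$,
and then (\ref{gs}). Summed over $k$ and $Q$, the quantities $f_{kQ}^2$ and
$|\nabla f_{kQ}|^2$ are at most $C\Lambda N_\perp$ and
$C\epsilon\Lambda N_\perp$. A spin flip of the pair $ij$ changes $\Lambda$ by at
most one. In $\sum_{k,Q}[f_{kQ}(\sigma)-f_{kQ}(\sigma')]^2$, the terms $k=i,j$
therefore give at most $C\Lambda$, and the others at most
$CN_\perp/\Lambda\le2C$. So the last term of (\ref{gs}) contributes at most
$C\langle\Lambda W^{\rm all}\rangle$. Since $\epsilon\le C\sqrt\epsilon/a$,
eq.(\ref{I}) follows.

Finally, let $\Phi$ be the component of $\Psi$ with $\mu_1=-1$ and $\mu_2=+1$.
Then $N(N-1)\|\Phi\|^2=\langle N_+N_-\rangle$. Let $A$ be the diagonal block of
$H-E$ for these two spins. The Schr\"odinger equation reads
\begin{equation}
A\Phi=\kappa\sum_{i<j,\ i\le2}W_{ij}\,(Y_{ij}\Psi)_{\mu_1=-1,\,\mu_2=+1}.
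\label{APhi}
\end{equation}
Let $H'$ be the Hamiltonian of the other $N-2$ atoms. Adding two $\mu=0$ atoms
in the orbital $\phi$ shows that $H'-E\ge-2\epsilon$. With $Z=W^{\{1,2\}}$,
this gives $A-2q\ge Z-2\epsilon$. The block of $H-E$ with $\mu_1=\mu_2=0$ is
nonnegative, and comparison with it gives $A-2q\ge-\kappa Z$. Eliminating $Z$,
we find $A\ge2q-2c\ge q$.

Put $p=q+3\epsilon$ and $\Gamma=p(A+p)^{-1}\Phi\ge0$. Then
\begin{equation}
\langle\Gamma,A\Phi\rangle\ge\tfrac12q\|\Phi\|^2 .
\label{gap}
\end{equation}
The operator $A'=h_2+2q+H'-E+2\epsilon$ is nonnegative and does not act on
$\mathbf r_1$. The difference $A-(-\Delta_1+A'-2\epsilon)$ is a nonnegative
potential. By the Trotter formula, dropping this potential increases the kernel
of the resolvent. Hence, pointwise,
\[
\Gamma\le\Gamma_1\equiv p(-\Delta_1+A'+p/3)^{-1}\Phi ,
\]
and $\|(p-\Delta_1)\Gamma_1\|\le3p\|\Phi\|$. The Sobolev inequality on cubes of
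side about $p^{-1/2}\le\xi$ gives
$\sum_Q\sup_Q|f|^2\le Cp^{-1/2}\|(p-\Delta)f\|^2$. Therefore
\begin{equation}
\sum_Q\int'\sup_{\mathbf r_1\in Q}\Gamma^2\le Cp^{3/2}\|\Phi\|^2 ,
\label{sob}
\end{equation}
where $\int'$ runs over all the other variables.

Multiply (\ref{APhi}) by $\Gamma$ and integrate. In the terms with $i=1$, only
atoms with $\mu_j=+1$ contribute. Let $\nu_Q^+$ be the number of these atoms in
$Q'$. By the Schwarz inequality, the sum of these terms is at most
$\kappa\sqrt{I_1I_2}$, where
\begin{align*}
I_1&=\sum_Q\int1_Q(\mathbf r_1)\sum_{j:\mu_j=+1}W_{1j}\,\Gamma^2/\nu_Q^+,\\
I_2&=\sum_Q\int1_Q(\mathbf r_1)\sum_{j:\mu_j=+1}W_{1j}\,\nu_Q^+(Y_{1j}\Psi)^2 .
\end{align*}
Both integrals are restricted to $\mu_1=-1$ and $\mu_2=+1$, and terms with
$\nu_Q^+=0$ are absent. The integral of $\sum_jW_{1j}$ over $\mathbf r_1\in Q$
is at most $g\nu_Q^+$. Thus (\ref{sob}) gives $I_1\le Cgp^{3/2}\|\Phi\|^2$.

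In $I_2$, permutation symmetry allows us to replace the condition $\mu_2=+1$ by
the factor $N_+/(N-1)$, and to average over the label 1. The matrix $Y$ has at
most two nonzero entries in each row and column. The numbers $N_+$ and
$\nu_Q^+$ are at most the values of $\Lambda$ and $\nu_Q+1$ in the flipped
configuration. Hence $I_2\le4\mathcal I/[N(N-1)]$. The terms with $i=2$ obey
the same bounds, with the roles of $+$ and $-$ exchanged and with $N_-\le N_+$.

Combining these estimates with (\ref{gap}) gives
$\langle N_+N_-\rangle\le C\kappa^2gp^{3/2}\mathcal I/q^2$. Now use
$\Lambda N_-\le2N_+N_-$ and (\ref{I}). The result is
\[
\langle\Lambda N_-\rangle\le\zeta
\big\langle\Lambda(2N_-+M+Na\sqrt\epsilon)\big\rangle ,
\]
with $\zeta=C\kappa^2p^{3/2}\epsilon^{1/2}/q^2$. For $q\le\epsilon$ we have
$\zeta\le8C(c/q)^2$, and for $q\ge\epsilon$ we have $\zeta\le8C(c/q)^{1/2}$.
So $\zeta\le1/4$ once $q/c$ exceeds a constant. Moreover
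$\langle\Lambda N_-\rangle\ge\langle\Lambda\rangle\overline{N_-}$, because
$\Lambda=N_-+M+1$.

We conclude that there are constants $C$ and $\epsilon_0>0$, depending only on
$W$, such that for $\epsilon\le\epsilon_0$, $q\ge Cc$, and both signs of $c_2$,
\begin{equation}
\overline{N_-}\le C\kappa^2\,\frac{(q+\epsilon)^{3/2}\epsilon^{1/2}}{q^2}\,
\big(M+Na\sqrt\epsilon\big).
\label{dil}
\end{equation}
This holds for every $N$, $M$ and trap, and so also in the thermodynamic limit.
In a box, $a\sqrt\epsilon\simeq\sqrt{8\pi na^3}$. At $M=0$, eq.(\ref{dil})
bounds $1-\overline{\rho_0}$ by $C(c/q)^2\sqrt{na^3}$ for $q\le\epsilon$, and
by $C\kappa^2a\epsilon/\sqrt q$ for $q\ge\epsilon$. For comparison, the
Bogoliubov approximation \cite{uku} predicts
$1-\overline{\rho_0}\simeq\kappa^2a\epsilon/(2\sqrt q)$ for
$c\ll q\ll r_0^{-2}$. Our bound has the same dependence on all the parameters
when $q\ge\epsilon$. (The depletion of a spinless condensate, which is also of
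order $\sqrt{na^3}$, is treated in a recent preprint \cite{oai}. That result is
not used here.)

Examples of the explicit bounds are given in Table \ref{tab}, for the harmonic
traps and the coupling constants of \cite{bao}. They are obtained by
substitution in (\ref{af2}) and (\ref{fm}). A Gaussian $\phi$ in (\ref{eps})
allows $\epsilon/\hbar\omega=9.1$ and $14.3$ for Na, and $15.0$ and $23.7$ for
Rb, at $\omega=30$ and $300\ {\rm s}^{-1}$. The rows with $\eta=2$ hold for
every $v$. Even these lie far below Tasaki's bound, which is empty in three of
the four cases. The very small Na values from (\ref{bao}) rest on the product
form of the g.s., and are not established for the exact g.s.

\begin{table}[b]
\caption{Upper bounds for $1-\overline{\rho_0}$ at $M=0$, $N=10^5$ and
$B=1$ G, rounded upward. The rows for Tasaki's bound and for eq.(\ref{bao}) are
quoted from \cite{bao}, where $X$ has its Thomas-Fermi value.}
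\label{tab}
\begin{tabular}{lcc}
 & $\omega=30\ {\rm s}^{-1}$ & $\omega=300\ {\rm s}^{-1}$\\ \hline
Na, eq.(\ref{af2}), $\eta=2$ & $3.7\times10^{-3}$ & $7.2\times10^{-2}$\\
Na, eq.(\ref{af2}), $\eta=0.1$ & $6.8\times10^{-5}$ & $1.4\times10^{-3}$\\
Na, Tasaki & $0.57$ & $18.1$\\
Na, eq.(\ref{bao}) & $1.8\times10^{-8}$ & $2.8\times10^{-7}$\\ \hline
Rb, eq.(\ref{fm}), $\eta=2$ & $5.4\times10^{-4}$ & $7.8\times10^{-2}$\\
Rb, eq.(\ref{fm}), $\eta=0.1$ & $9.8\times10^{-6}$ & $1.4\times10^{-3}$\\
Rb, Tasaki & $8.1$ & $257$\\
Rb, eq.(\ref{bao}) & $8.5\times10^{-4}$ & $1.35\times10^{-2}$
\end{tabular}
\end{table}

For $c_2<0$ and weak fields, eq.(\ref{fm}) does not apply, but a simpler
argument does. Since $T\ge0$, the operator $H-q(N-N_0)$ is bounded below by the
g.s.\ energy of spinless atoms with the potential $W$. Let $F$ be their g.s.,
and put $X=\langle F,v_{12}F\rangle$. Take $F\vartheta$ as a trial state, where
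$\vartheta$ is any normalized symmetric spin state of magnetization $M$. On
such states $\sum_{i<j}T_{ij}=[N(N+1)-\hat S^2]/2$, where $\hat S$ is the total
spin. Hence, for all $q>0$,
\begin{equation}
N\overline{\rho_0}\ge\Big\langle\vartheta,\Big(N_0-\frac{|c_2|X}{2q}
[N(N+1)-\hat S^2]\Big)\vartheta\Big\rangle .
\label{weak}
\end{equation}
The Fock state with $N_-=0$ gives (\ref{bao}), which is therefore valid for the
exact ferromagnetic g.s.\ with this $X$. The optimal $\vartheta$ gives a
strictly higher bound when $N-M\ge2$. The state with $S=N$ gives
$\overline{\rho_0}\ge(N^2-M^2)/[N(2N-1)]$ at every field, as was found within
the SMA in \cite{lhb}.

In conclusion, lower bounds for $\overline{\rho_0}$ have been proved without
any assumption on the form of the g.s. In particular,

(i) The bounds hold for all $N$, $M$ and traps, and are governed by the
spin-exchange energy $c$. Above a threshold of a few times $c$, and up to
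$q=\epsilon/2$, the deviation from $(N-M)/N$ is at most of order $(c/q)^2$.

(ii) They distinguish antiferromagnetic from ferromagnetic coupling, as Tasaki
asked. For weak potentials, polar order at $M=0$ needs no threshold in the
first case, and holds above the optimal threshold $q=2c$ in the second.

(iii) For a dilute gas with any fixed potential of the class considered, and
$q\ge Cc$, the deviation at $M=0$ is at most of order $\sqrt{na^3}$, uniformly
in $N$. The constant in this last bound has not been evaluated, and for strong
potentials the same order at $q\ll c$ is not obtained by the present method.

\end{document}
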